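\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SF}{sf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\lo{\lambda^\circ}
\newcommand\Eo{E^\circ}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\Ko{\mathcal{K}^\circ}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cU{\mathcal{U}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
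\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\rH{\mathrm{H}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\term}[1]{\textbf{#1}}

\title[Lateral perturbation of multiple and embedded eigenvalues]
{Spectral shift and lateral perturbation of multiple and embedded
  eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berkolaiko and Kuchment proved that a simple eigenvalue of
  $H(K)=S+K^*K$ lying below the essential spectrum, whose
  eigenfunction is annihilated by $K_0$, has a critical point at
  $K=K_0$ with Morse index equal to the spectral shift $\sigma$.  We
  describe every discrete eigenvalue near every $K_0$.  After a real
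  analytic change of the variable $K$, the eigenvalues that emerge
  from an eigenvalue of multiplicity $\nu$ are exactly those of an
  explicit quadratic $\nu\times\nu$ matrix function.  The $j$-th of
  them either has trivial local Morse groups or has topological Morse
  index $(\nu-j+1)(\sigma-j+1)_+$, doubled in complex spaces.

  The results extend to spectral gaps, to unbounded and
  sign-indefinite perturbations, and to perturbation by constraints.
  For an eigenvalue inside the essential spectrum, under a meromorphic
  continuation hypothesis, an averaged Morse index of the resonance
  gives Krein's spectral shift function.
\end{abstract}

\maketitle

\section*{Introduction}

A perturbation that annihilates an eigenfunction leaves its eigenvalue
in place and moves other eigenvalues past it.  The net number of
eigenvalues that pass is the \term{spectral shift}.  This integer
governs nodal counts, and on graphs the nodal surplus was found to be
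the Morse index of the eigenvalue as a function of the magnetic field
\cite{Ber,CdV}.

Berkolaiko and Kuchment \cite{BK} isolated the mechanism behind such
results.  They consider $H(K)=S+K^*\Omega K$, where $S$ is bounded
below, $K$ is compact, and $\Omega$ is invertible with a finite number
$i_-(\Omega)$ of negative directions.  They assume that $\lo$ is a
\emph{simple} eigenvalue of $H_0=H(K_0)$, that it lies \emph{below the
  essential spectrum}, and that its eigenfunction $f$ satisfies
$K_0f=0$.  Their Main Theorem says that $K_0$ is then a critical point
of the eigenvalue, and that the Hessian has Morse index
$\sigma+i_-(\Omega)$, where $\sigma$ is the spectral shift from $S$ to
$H_0$.  Only the \term{lateral} variations, those that change $Kf$,
contribute to the Hessian.

Simplicity is a substantial restriction here.  On the space
$\{K\colon Kf=0\}$ the spectral shift can change only where $\lo$ is
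multiple, so every path in this space from $0$ to a point with
$\sigma\neq0$ meets a multiple eigenvalue.  Alon, Berkolaiko and
Goresky \cite{ABG} encounter such points on critical manifolds of
magnetic eigenvalues and compute the index away from them.  There are
index formulas for the spectral shift and for the nodal count that
allow multiplicity \cite{BCLS,BBG}, and there is a Birman--Schwinger
principle in spectral gaps \cite{Pus09}.  These formulas do not
describe a multiple eigenvalue as a function of $K$; that function is
in general not differentiable.  A Morse theory for non-smooth
eigenvalues was developed by Berkolaiko and Zelenko \cite{BZ}, but its
first order conditions fail at every multiple eigenvalue that has an
eigenfunction annihilated by $K_0$ (Remark~\ref{rem:BZ}).

We treat an arbitrary discrete eigenvalue and an arbitrary $K_0$.  The
main result is a Morse lemma for the whole cluster of eigenvalues.  In
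suitable analytic coordinates on the space of operators $K$, the
cluster is the spectrum of
\begin{equation}
  \label{eq:intro}
  \lo+\begin{pmatrix} X & Y\\ Y^* & B^*QB \end{pmatrix},
\end{equation}
with no remainder.  Here $X$, $Y$ and $B$ are independent coordinates,
the lower right corner corresponds to the annihilated eigenfunctions,
and $Q$ is a constant operator whose Morse index is given by the
spectral shift.  No non-degeneracy is assumed.  For a simple
eigenvalue this already adds to \cite{BK}: the eigenvalue becomes
\emph{equal} to its second order Taylor polynomial, even if the
Hessian is degenerate in lateral directions.  For a multiple
eigenvalue we deduce from \eqref{eq:intro} the local homotopy type of
the sublevel sets.  The descending sphere of smooth Morse theory is
replaced by the complement of a determinantal variety.

The normal form does not require $S$ to be semibounded, $K$ to be
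compact (or even bounded), or $\Omega$ to be invertible.  Its proof
also covers constraints, such as the Dirichlet conditions on a nodal
set in Courant's theorem.  It is natural to ask whether $\lo$ may lie
in the essential spectrum as well.  There the normal form is false in
general (Example~\ref{ex:friedrichs}).  The index formula survives in
an averaged form, provided the eigenvalue can be continued as a
resonance; we derive this from a representation of the spectral shift
function due to Pushnitski and to Gesztesy and Makarov
\cite{GM,Pus01}.

\section{The results in a simplified form}

All Hilbert spaces are separable and are taken over $\F=\R$ or
$\F=\C$; we put $\beta=\dim_\R\F$.  ``Analytic'' means real analytic.
Since ordered eigenvalues are not smooth, we use a topological notion
of index.

\begin{definition}
  Let $\phi$ be a continuous real function near a point $x_0$.  For a
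  neighborhood $\cO$ of $x_0$ put
  $\cO^-=\{x\in\cO\colon\phi(x)<\phi(x_0)\}$.  The \term{local Morse
    groups} of $\phi$ at $x_0$ are the inverse limits of the singular
  homology groups,
  \[
    \cM_q=\varprojlim_{\cO}\rH_q(\cO,\cO^-).
  \]
  The \term{topological Morse index} is the least $q$ for which
  $\cM_q\neq0$ with coefficients in $\Z_2$.
\end{definition}

These groups are invariant under local homeomorphisms.  They vanish at
a regular point of a smooth function.  At a Morse or Morse--Bott
critical point of finite index, the topological index is the usual
one, counted in real dimensions.

Let $S$ be a self-adjoint operator in $\cH$ that is bounded below, let
$\cC$ be the space of compact operators from $\cH$ to $\cK$, and put
$H(K)=S+K^*K$.  Take any $K_0\in\cC$ and any eigenvalue $\lo$ of
$H(K_0)$ below the essential spectrum, with eigenspace $E$.  Put
\[
  \nu=\dim E,\qquad d=\dim(E\cap\Ker K_0),\qquad e=\nu-d.
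\]
Let $\sigma$ be the number of eigenvalues of $S$ below $\lo$ minus the
same number for $H(K_0)$.  For $K$ near $K_0$, let
$\Lambda_1(K)\leq\dots\leq\Lambda_\nu(K)$ be the eigenvalues of $H(K)$
near $\lo$.

\begin{theorem}[Main Theorem, simplified]
  \label{thm:simple}
  In this setting the following holds.
  \begin{enumerate}
  \item There is an analytic coordinate system on $\cC$, centered at
    $K_0$, in which $\Lambda_1,\dots,\Lambda_\nu$ are the eigenvalues
    of \eqref{eq:intro}.  The coordinates include a self-adjoint
    $e\times e$ matrix $X$, an $e\times d$ matrix $Y$ and an operator
    $B\colon\F^d\to(K_0E)^\perp$.  The constant self-adjoint operator
    $Q$ has Morse index $\sigma-e$.
  \item Near $K_0$, the set $\{\Lambda_j<\lo\}$ has the homotopy type
    of the set of $(\sigma-e)\times d$ matrices of rank at least
    $j-e$.
  \item For $j\leq e$ the local Morse groups of $\Lambda_j$ at $K_0$
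    vanish.  For $j>e$ the topological Morse index of $\Lambda_j$ at
    $K_0$ is
    \[
      \beta\,(\nu-j+1)\,\max(\sigma-j+1,0).
    \]
  \end{enumerate}
\end{theorem}

For $\nu=d=j=1$ and $\F=\C$ the index is $2\sigma$.  This is the
result of \cite{BK}, where complex dimensions are counted.
Theorem~\ref{thm:simple} is a special case of Theorems~\ref{thm:main}
and~\ref{thm:morse}; see Remark~\ref{rem:compact}.  Smaller families
of variations, constraints and embedded eigenvalues are treated in
Theorems~\ref{thm:restricted}, \ref{thm:constraint}
and~\ref{thm:embedded}.

\section{Forms, clusters and Schur complements}

\subsection{Morse indices of forms}

A \term{form} on a Hilbert space $\cW$ is a bounded Hermitian form
$\fq(\cdot,\cdot)$, linear in the second argument.  We write
$\fq[w]=\fq(w,w)$.  We identify $\fq$ with the operator
$w\mapsto\fq(\cdot,w)$ from $\cW$ to the space $\cW^*$ of bounded
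antilinear functionals; the words \emph{invertible}, \emph{Fredholm},
\emph{compact} and \emph{kernel} refer to this operator.  The
\term{Morse index} $i_-(\fq)$ is the supremum of the dimensions of the
subspaces on which $\fq$ is negative definite.  Further,
$i_+(\fq)=i_-(-\fq)$ and $i_0(\fq)=\dim\Ker\fq$.  These numbers, which
may be infinite, add under direct sums and are preserved by bounded
invertible changes of variable.

The first lemma identifies nearby $\fq$-orthogonal complements
isometrically.  It is the classical construction for a pair of
projectors \cite[Sections I.4.6 and I.6.8]{Kato}, and it plays the role
of the operator square root in Palais's proof of the Morse lemma
\cite{Pal}.  What matters for us is that $\fq$ may be indefinite and
degenerate.  The parameter $x$ ranges over a small neighborhood of $0$
in a real Banach space.

\begin{lemma}
  \label{lem:isometry}
  Let $\fq$ be a form on $\cW$.  Let $I_x\colon\cU\to\cW$ be an
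  analytic family of bounded operators on a Hilbert space $\cU$, such
  that the form $\fq[I_0\,\cdot\,]$ is invertible.  Put
  \[
    N_x=\{w\in\cW\colon\fq(I_xv,w)=0\text{ for all }v\in\cU\}.
  \]
  Then $\cW=\Ran I_x\oplus N_x$, and there is an analytic family of
  bounded operators $U_x\colon\cW\to N_0$ such that
  \[
    \fq[U_xw]=\fq[w]\quad\text{for }w\in N_x,
    \qquad U_x=R_0+O(\|x\|^2).
  \]
  Here $R_0$ is the projector onto $N_0$ along $\Ran I_0$.
\end{lemma}

\begin{proof}
  The operator $R_x=1-I_x(I_x^*\fq I_x)^{-1}I_x^*\fq$ is analytic in
  $x$, and it is the projector onto $N_x$ along $\Ran I_x$.  These two
  spaces are $\fq$-orthogonal, so $R_x$ is $\fq$-symmetric.  The
  operator $\Delta=(R_x-R_0)^2=O(\|x\|^2)$ is $\fq$-symmetric,
  commutes with $R_x$ and $R_0$, and satisfies
  $R_xR_0R_x=(1-\Delta)R_x$.  Define $U_x=R_0(1-\Delta)^{-1/2}$ by the
  binomial series.  If $w\in N_x$, then $v=(1-\Delta)^{-1/2}w\in N_x$
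  and
  \[
    \fq[U_xw]=\fq(v,R_xR_0R_xv)=\fq\big(v,(1-\Delta)v\big)=\fq[w].
    \qedhere
  \]
\end{proof}

\subsection{Eigenvalue clusters}

A \term{weight} is a form $\fg$, not necessarily invertible, with
$\fg[u]>0$ for $u\neq0$.  A real number $z$ is an eigenvalue of the
pair $(\fa,\fg)$ if $i_0(\fa-z\fg)>0$, and this nullity is its
multiplicity.  We need the following version of a standard fact of
perturbation theory.

\begin{lemma}
  \label{lem:cluster}
  Let $\fa_x$ and $\fg_x$ be analytic families of forms and of weights
  on $\cV$, with $\fa_0$ Fredholm.  Equip $E=\Ker\fa_0$ with the inner
  product $\fg_0$, and let $\cV'$ be its $\fg_0$-orthogonal
  complement.  Then $\fa_0|_{\cV'}$ is invertible.  There are
  $\varepsilon>0$ and an analytic family of automorphisms $J_x$ of
  $\cV$, with $J_0=1$, such that for small $x$
  \begin{enumerate}
  \item the spaces $J_xE$ and $J_x\cV'$ are orthogonal for both
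    $\fa_x$ and $\fg_x$;
  \item the eigenvalues of $(\fa_x,\fg_x)$ in
    $[-\varepsilon,\varepsilon]$ are, with multiplicities, the
    eigenvalues of the self-adjoint operator $h_x$ on $E$ whose form
    is $\fa_x[J_x\,\cdot\,]$.  For all other $z$ in this interval,
    $\fa_x-z\fg_x$ is invertible.
  \end{enumerate}
  The same holds with ``continuous'' in place of ``analytic.''
\end{lemma}

\begin{proof}
  The range of $\fa_0$ is the annihilator of $E$, and $\fg_0E$ is the
  annihilator of $\cV'$.  Hence $\fa_0|_{\cV'}$ is invertible and
  $\cV^*=\fa_0\cV'\oplus\fg_0E$.  Consider the equation
  \[
    \fa_x(1+w)=\fg_x(1+w)k
  \]
  for operators $w\colon E\to\cV'$ and $k\colon E\to E$.  At $x=0$ it
  has the solution $(0,0)$, and the linearization
  $(w,k)\mapsto\fa_0w-\fg_0k$ is bijective.  The implicit function
  theorem gives a solution $(w_x,k_x)$.  Let $P_x$ be the
  $\fg_x$-orthogonal projector onto $E_x=(1+w_x)E$, and let $\gamma_x$
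  be the positive operator on $E$ with the form
  $\fg_x[(1+w_x)\,\cdot\,]$.  Put
  \[
    J_x=(1+w_x)\gamma_x^{-1/2}\ \text{ on }E,\qquad
    J_x=1-P_x\ \text{ on }\cV'.
  \]
  Part (1) holds because $\fa_xE_x\subset\fg_xE_x$.  It follows that
  $(\fa_x-z\fg_x)[J_x\,\cdot\,]$ is the direct sum of $h_x-z$ and a
  form on $\cV'$.  The latter is invertible for small $x$ and $z$.
  Since $h_0=0$, this proves (2).
\end{proof}

\subsection{Spectral flow}

Let $\fa_t$, $0\leq t\leq1$, be a continuous path of Fredholm forms,
and fix a weight $\fg$.  Divide $[0,1]$ into intervals $[t_{k-1},t_k]$
on each of which Lemma~\ref{lem:cluster} provides a cluster of
eigenvalues near zero.  Let $n_k(t)$ be the number of negative
eigenvalues in the $k$-th cluster.  The \term{spectral flow} of the
path is $\sum_k\big(n_k(t_{k-1})-n_k(t_k)\big)$.  By continuity of the
eigenvalues, it does not depend on the partition or on the clusters.

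It does not depend on the weight either.  Indeed, join two weights by
a segment $\fg_s$, $0\leq s\leq1$.  For $t$ near a given $t_0$,
Lemma~\ref{lem:cluster} and compactness show that the cluster of
$(\fa_t,\fg_s)$ emerging from $\Ker\fa_{t_0}$ is continuous in $s$.
It contains $i_0(\fa_t)$ zeros for every $s$, so the number of its
negative members is constant in $s$.

If $\fg$ is the inner product of $\cV$, this is the definition of
Phillips \cite{Phi} (real spaces may be complexified).  We use its
standard properties.  The flow adds under concatenation and under
direct sums, and it is invariant under homotopies with fixed ends.  It
vanishes if $i_0(\fa_t)$ is constant, and it equals
$i_-(\fa_0)-i_-(\fa_1)$ if one of these indices, and hence the other,
is finite.  If $\fa-\fa'$ is compact, we write $\SF(\fa,\fa')$ for the
flow along the segment from $\fa$ to $\fa'$.  By convexity, every path
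from $\fa$ to $\fa'$ through compact perturbations of $\fa$ has this
flow.

\subsection{Schur complement without a kernel condition}
\label{sec:schur}

Consider a form on $\cV\oplus\cK$,
\begin{equation}
  \label{eq:q}
  \fq[(u,\psi)]=\fa[u]+2\Re\langle\psi,\Gamma u\rangle
  +\langle\psi,\Omega\psi\rangle,
\end{equation}
where $\fa$ is Fredholm, $\Gamma\colon\cV\to\cK$ is bounded, and
$\Omega$ is bounded and self-adjoint.  Fix a weight on $\cV$, and let
$E=\Ker\fa$ and $\cV'$ be as in Lemma~\ref{lem:cluster}.  Let $P$ be
the projector onto $E$ along $\cV'$.  Let $\fa^+\colon\cV^*\to\cV'$ be
restriction to $\cV'$ followed by the inverse of $\fa|_{\cV'}$.  We do
not assume that $\Gamma$ vanishes on $E$.  Put
\begin{equation}
  \label{eq:spaces}
  G=\Gamma|_E,\qquad \Eo=\Ker G,\qquad E^1=E\ominus\Eo,\qquad
  \Ko=(\Ran G)^\perp,
\end{equation}
and let $d=\dim\Eo$ and $e=\dim E^1$.  Let $\Pi$ be the orthogonal
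projector onto $\Ko$, and define
\begin{equation}
  \label{eq:Q}
  \widetilde Q=\Omega-\Gamma\fa^+\Gamma^*,\qquad
  Q=\Pi\widetilde Q\big|_{\Ko}.
\end{equation}
For matrices, the index identities in the next lemma are a known
extension of Haynsworth's formula \cite{Hay}; see \cite{Mad}.

\begin{lemma}
  \label{lem:schur}
  There is a bounded operator $D\colon\cK\to\cV$, compact if $\Gamma$
  is compact, such that
  \begin{equation}
    \label{eq:factor}
    \fq[(u+D\psi,\psi)]=\fa[u]+2\Re\langle\psi,GPu\rangle
    +\langle\Pi\psi,Q\Pi\psi\rangle.
  \end{equation}
  Consequently,
  \begin{equation}
    \label{eq:inertia}
    i_-(\fq)=i_-(\fa)+e+i_-(Q),\qquad i_0(\fq)=d+i_0(Q).
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\fa(\fa^+\Gamma^*\psi,u)=\langle\psi,\Gamma(1-P)u\rangle$,
  and therefore
  \[
    \fq[(u-\fa^+\Gamma^*\psi,\psi)]
    =\fa[u]+2\Re\langle\psi,GPu\rangle
    +\langle\psi,\widetilde Q\psi\rangle.
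  \]
  Since $G$ maps $E^1$ bijectively onto $\Ran(1-\Pi)$, there is a
  bounded $D_1\colon\cK\to E^1$ with
  $GD_1=-\frac12(1-\Pi)\widetilde Q(1+\Pi)$.  Then
  $GD_1+(GD_1)^*=\Pi\widetilde Q\Pi-\widetilde Q$.  Replacing $u$ by
  $u+D_1\psi$ gives \eqref{eq:factor} with $D=D_1-\fa^+\Gamma^*$.

  The right side of \eqref{eq:factor} is the direct sum of
  $\fa|_{\cV'}$, the zero form on $\Eo$, the form of $Q$, and the form
  \begin{equation}
    \label{eq:hyperbolic}
    \fh[(u,\psi)]=2\Re\langle\psi,Gu\rangle
    \quad\text{on }E^1\oplus\Ran G.
  \end{equation}
  The last one is invertible, with $i_\pm(\fh)=e$.  This gives
  \eqref{eq:inertia}.
\end{proof}

\section{The main result}

Let $S$ be any self-adjoint operator in $\cH$.  Give
$\cV=\Dom|S|^{1/2}$ its graph norm, so that $\cV\subset\cH\subset\cV^*$
and $S$ defines a form on $\cV$.  Let $\Omega$ be any bounded
self-adjoint operator on $\cK$, and let $\cB$ be the space of bounded
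operators from $\cV$ to $\cK$.  When $S$ is a Laplacian, $\cB$
contains gradients and traces on smooth compact hypersurfaces.  We
consider the forms
\[
  H(K)=S+K^*\Omega K,\qquad K\in\cB,\qquad H_0=H(K_0),
\]
and their eigenvalues with respect to the weight $\|\cdot\|_\cH^2$.

We call $\lo$ a \term{discrete eigenvalue} of $H_0$ if the form
$H_0-\lo$ is Fredholm and its kernel $E$ has dimension $\nu\geq1$.
For compact $K_0\colon\cV\to\cK$, the Fredholm condition says that
$\lo$ is outside the essential spectrum of $S$.  By
Lemma~\ref{lem:cluster}, for $K$ near $K_0$ the spectrum of $H(K)$
near $\lo$ consists of $\nu$ eigenvalues\footnote{These are
  eigenvalues of a self-adjoint operator, the part of $H(K)$ in $\cH$.
  Indeed, the form $H(K)-z$ is invertible for some real $z$, and its
  inverse restricts to a bounded, symmetric, injective operator on
  $\cH$.}
$\Lambda_1(K)\leq\dots\leq\Lambda_\nu(K)$.

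We apply Section~\ref{sec:schur} to the form
\begin{equation}
  \label{eq:q_additive}
  \fq[(u,\psi)]=\fs[(u,K_0u+\psi)],\qquad \fs=(S-\lo)\oplus\Omega,
\end{equation}
for which $\fa=H_0-\lo$ and $\Gamma=\Omega K_0$.  Thus
$\Eo=E\cap\Ker(\Omega K_0)$ has dimension $d$, its complement $E^1$
has dimension $e=\nu-d$, and
\[
  Q=\Pi\big(\Omega-\Omega K_0(H_0-\lo)^+K_0^*\Omega\big)\big|_{\Ko},
  \qquad \Ko=(\Omega K_0E)^\perp.
\]

\begin{definition}
  The space of \term{lateral variations} is
  $F=\{Z\in\cB\colon Z=ZP\}$.  For $Z\in\cB$ put $\ell Z=(X,Y,B)$,
  where
  \[
    X=G^*Z|_{E^1}+\big(G^*Z|_{E^1}\big)^*,\qquad
    Y=G^*Z|_{\Eo},\qquad B=\Pi Z|_{\Eo},
  \]
  and $G^*$ is regarded as a map into $E^1$.  The \term{normal form}
  is the operator
  \[
    \Phi(Z)=\begin{pmatrix} X & Y\\ Y^* & B^*QB\end{pmatrix}
    \quad\text{on }E=E^1\oplus\Eo.
  \]
\end{definition}

The real linear map $\ell$ is onto the space of all triples consisting
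of a self-adjoint $X$ on $E^1$ and operators $Y\colon\Eo\to E^1$ and
$B\colon\Eo\to\Ko$.  Indeed, if $G^\dagger$ is the inverse of
$G^*\colon\Ran G\to E^1$, then $\ell$ has the bounded right inverse
\begin{equation}
  \label{eq:rho}
  \rho(X,Y,B)=
  \begin{cases}
    \frac12G^\dagger X & \text{on }E^1,\\
    G^\dagger Y+B & \text{on }\Eo,\\
    0 & \text{on }\cV',
  \end{cases}
\end{equation}
with values in $F$.  Hence $X$, $Y$, $B$ and
$Z'=Z-\rho\ell Z\in\Ker\ell$ are linear coordinates on $\cB$.

\begin{definition}
  \label{def:shift}
  We define the \term{spectral shift} $\sigma$ in two cases.
  \begin{enumerate}
  \item[(a)] If $i_-(H_0-\lo)<\infty$, then
    $\sigma=i_-(S-\lo)-i_-(H_0-\lo)\in\Z\cup\{+\infty\}$.
  \item[(b)] If $K_0\colon\cV\to\cK$ is compact and $\Omega$ is
    invertible, then $\sigma=\SF(S-\lo,H_0-\lo)$.
  \end{enumerate}
\end{definition}

In case (b), $\lo$ may lie in any gap of the essential spectrum, and
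$\sigma$ is the net number of eigenvalues of $S+tK_0^*\Omega K_0$ that
leave $(-\infty,\lo)$ through $\lo$ as $t$ goes from $0$ to $1$.  The
two definitions agree when both apply.

\begin{theorem}[Main Theorem: the normal form]
  \label{thm:main}
  Let $\lo$ be a discrete eigenvalue of $H_0$.
  \begin{enumerate}
  \item \label{it:normal} There is an analytic diffeomorphism $\chi$
    between neighborhoods of $0$ in $\cB$, with $\chi(Z)-Z\in F$ and
    $\chi(Z)-Z=O(\|Z\|^2)$, such that
    \[
      \Lambda_j(K_0+Z)=\lo+\lambda_j\big(\Phi(\chi(Z))\big),
      \qquad j=1,\dots,\nu.
    \]
    Here $\lambda_j$ denotes the $j$-th smallest eigenvalue.
  \item \label{it:nullity} If $m=i_0(S-\lo)$, then
    $i_0(Q)=m+i_0(\Omega)-d$.
  \item \label{it:index} In both cases of Definition~\ref{def:shift},
    \begin{equation}
      \label{eq:index}
      i_-(Q)=\sigma+i_-(\Omega)-e,
    \end{equation}
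    where the two sides may be infinite.
  \item \label{it:relative} In case \textup{(b)}, the operator
    $Q\oplus0$ on $\cK$ is a compact perturbation of $\Omega$, and
    $\SF(Q\oplus0,\Omega)=\sigma-e$ whether or not $i_-(\Omega)$ is
    finite.
  \end{enumerate}
\end{theorem}

\begin{theorem}[Main Theorem: the Morse data]
  \label{thm:morse}
  Let $\lo$ be a discrete eigenvalue of $H_0$, and suppose that
  $p=i_-(Q)$ is finite.  Put $s=p+e$, so that $s=\sigma+i_-(\Omega)$
  in both cases of Definition~\ref{def:shift}.  Fix
  $j\in\{1,\dots,\nu\}$, put $r=j-e$, and let
  \[
    \cR_r=\{A\in\F^{p\times d}\colon\rank A\geq r\}.
  \]
  Then $K_0$ has a base of contractible neighborhoods $\cO$ for which
  $\cO\cap\{\Lambda_j<\lo\}$ is homotopy equivalent to $\cR_r$, and
  the local Morse groups of $\Lambda_j$ at $K_0$ are
  $\rH_*(\F^{p\times d},\cR_r)$.  In particular,
  \begin{enumerate}
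  \item if $j\leq e$, all local Morse groups vanish;
  \item if $e<j\leq s$, the topological Morse index is
    $\beta(\nu-j+1)(s-j+1)$;
  \item $K_0$ is a local minimum of $\Lambda_j$ if and only if $j>s$,
    and the index is then $0$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  \label{rem:compact}
  Since $\chi(Z)-Z$ is an analytic function with values in $F$, the
  map $\chi$ is also a local analytic diffeomorphism of every Banach
  space $\cC$ with continuous inclusions $F\subset\cC\subset\cB$.
  Both theorems therefore hold on $\cC$, for instance on the compact
  operators from $\cH$ to $\cK$.  For $\nu=d=1$, with normalized
  eigenfunction $f$, we obtain
  \[
    \Lambda_1(K_0+Z)=\lo+\langle\chi(Z)f,Q\chi(Z)f\rangle
    =\lo+\langle Zf,QZf\rangle+O(\|Z\|^3).
  \]
  Together with parts \eqref{it:nullity}--\eqref{it:relative}, this
  gives all the assertions of the Main Theorem of \cite{BK}.
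\end{remark}

\begin{remark}
  If $d\geq1$, the spectral shift can be recovered from $i_-(\Omega)$
  and the local topology of the cluster.  The first eigenvalue with
  non-zero Morse groups is $\Lambda_{e+1}$, and its index is
  $\beta dp$.  If $d=0$, the normal form is just $X$ and does not
  involve $\sigma$.  Thus one annihilated eigenfunction is both
  necessary and sufficient for the shift to be visible.
\end{remark}

\begin{remark}
  \label{rem:BZ}
  The linear part of $\Phi$ ranges over the self-adjoint operators on
  $E$ with zero lower right corner.  This space contains a positive
  definite operator only if $d=0$.  Its orthogonal complement is
  spanned by a positive definite operator only if $d=\nu=1$.  These
  are, respectively, the regularity condition and the criticality
  condition (N) of \cite{BZ}.  Neither holds when $\nu\geq2$ and
  $d\geq1$.
\end{remark}

\begin{remark}
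  For $\F=\C$ and $1\leq r\leq n:=\min(p,d)$ one gets all the Betti
  numbers.  By duality, the rank of $\cM_q$ is that of the
  Borel--Moore homology of $\{\rank A<r\}$ in degree $2pd-q$.  The
  latter was computed by L\H{o}rincz and Raicu
  \cite[Theorem~1.1(a)]{LR}.  In terms of Gaussian binomial
  coefficients, their formula becomes
  \begin{equation}
    \label{eq:LR}
    \sum_q\rank(\cM_q)\,t^q=\sum_{k=0}^{r-1}
    t^{2(p-k)(d-k)-(r-k)^2+1}
    \binom{n}{k}_{t^2}\binom{n-1-k}{r-1-k}_{t^{-2}}.
  \end{equation}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We prove part \eqref{it:normal} in greater generality.  Let $\fq$ be
  any form \eqref{eq:q}, and let $\fg_Z$ be any analytic family of
  weights on $\cV$; the objects of Section~\ref{sec:schur} are defined
  using $\fg_0$.  We show that the eigenvalues near zero of the pair
  \begin{equation}
    \label{eq:pair}
    (\fa_Z,\fg_Z),\qquad \fa_Z[u]=\fq[(u,Zu)],
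  \end{equation}
  are those of $\Phi(\chi(Z))$.  For the form \eqref{eq:q_additive} we
  have $\fa_Z=H(K_0+Z)-\lo$, and the weight is constant.

  \emph{Step 1: the cluster as a quadratic expression.}  Let $J_Z$ and
  $h_Z$ be given by Lemma~\ref{lem:cluster}.  Apply
  Lemma~\ref{lem:isometry} to
  \[
    I_Z\colon\cV'\to\cV\oplus\cK,\qquad I_Zv=(J_Zv,ZJ_Zv).
  \]
  This is allowed because $\fq[I_0\,\cdot\,]=\fa|_{\cV'}$ is
  invertible.  By \eqref{eq:factor},
  \[
    N_0=\{(u+D\psi,\psi)\colon u\in E,\ \psi\in\cK\}.
  \]
  We can therefore define analytic families $C_Z\colon E\to E$ and
  $\Psi_Z\colon E\to\cK$ by
  \[
    U_Z(J_Zu,ZJ_Zu)=(C_Zu+D\Psi_Zu,\ \Psi_Zu),\qquad u\in E.
  \]
  We have $U_Z=R_0+O(\|Z\|^2)$.  The projector $R_0$ fixes $E\oplus0$,
  and it does not change the $\cK$-component of a vector, since its
  kernel is $\cV'\oplus0$.  Hence
  \begin{equation}
    \label{eq:CPsi}
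    C_0=1,\qquad \Psi_Z=Z|_E+O(\|Z\|^2).
  \end{equation}
  For $u\in E$, the vector $(J_Zu,ZJ_Zu)$ lies in $N_Z$ by part (1) of
  Lemma~\ref{lem:cluster}.  So $U_Z$ preserves the value of $\fq$ on
  it, which is $\langle u,h_Zu\rangle$.  Using \eqref{eq:factor} and
  $\fa|_E=0$, we obtain the exact identity
  \begin{equation}
    \label{eq:h}
    h_Z=\Psi_Z^*GC_Z+C_Z^*G^*\Psi_Z+(\Pi\Psi_Z)^*Q(\Pi\Psi_Z).
  \end{equation}

  \emph{Step 2: a rotation of $E$.}  Choose an orthonormal basis
  $f_1,\dots,f_\nu$ of $E$ whose first $d$ vectors span $\Eo$.  Apply
  the Gram--Schmidt process to $C_Z^{-1}f_1,\dots,C_Z^{-1}f_\nu$, and
  call the result $V_Zf_1,\dots,V_Zf_\nu$.  The operator $V_Z$ is
  unitary and analytic in $Z$, with $V_0=1$ and $C_ZV_Z\Eo=\Eo$.  Thus
  $GC_ZV_Z$ vanishes on $\Eo$, and the first two terms of \eqref{eq:h}
  contribute nothing to the $\Eo$-corner of $V_Z^*h_ZV_Z$.  Therefore
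  \begin{equation}
    \label{eq:rotated}
    V_Z^*h_ZV_Z=
    \begin{pmatrix}
      \widehat X & \widehat Y\\
      \widehat Y^* & \widehat B^*Q\widehat B
    \end{pmatrix},
    \qquad \widehat B=\Pi\Psi_ZV_Z|_{\Eo},
  \end{equation}
  where this equation defines the blocks $\widehat X$ and
  $\widehat Y$.  By \eqref{eq:CPsi} and \eqref{eq:h}, the left side
  equals $(Z|_E)^*G+G^*Z|_E+O(\|Z\|^2)$, and
  $\widehat B=\Pi Z|_{\Eo}+O(\|Z\|^2)$.  So the analytic map
  $\widehat\ell(Z)=(\widehat X,\widehat Y,\widehat B)$ satisfies
  $\widehat\ell(Z)=\ell Z+O(\|Z\|^2)$.

  \emph{Step 3: the change of variable.}  With $\rho$ from
  \eqref{eq:rho}, put
  \[
    \chi(Z)=Z+\rho\big(\widehat\ell(Z)-\ell Z\big).
  \]
  Then $\chi(Z)-Z$ lies in $F$ and is $O(\|Z\|^2)$.  By the inverse
  function theorem, $\chi$ is a local analytic diffeomorphism.  Since
  $\ell\chi(Z)=\widehat\ell(Z)$, equation \eqref{eq:rotated} reads
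  $V_Z^*h_ZV_Z=\Phi(\chi(Z))$.  This proves part \eqref{it:normal}.

  \emph{Step 4: the indices.}  The forms $\fq$ and $\fs$ in
  \eqref{eq:q_additive} differ by an invertible change of variable.
  So \eqref{eq:inertia} becomes
  \[
    i_-(S-\lo)+i_-(\Omega)=i_-(H_0-\lo)+e+i_-(Q),\qquad
    m+i_0(\Omega)=d+i_0(Q).
  \]
  This proves part \eqref{it:nullity}, and part \eqref{it:index} in
  case (a).

  In case (b), the form $\fs$ is Fredholm, and $D$ and
  $(Q\oplus0)-\Omega$ are compact.  The operators
  \[
    \Theta_t(u,\psi)=\big(u+tD\psi,\ \psi+tK_0(u+tD\psi)\big),
    \qquad 0\leq t\leq1,
  \]
  are invertible compact perturbations of the identity.  The path
  $\fs[\Theta_t\,\cdot\,]$ has constant nullity, hence zero flow, and
  it ends at the form \eqref{eq:factor}.  Continue it by shrinking the
  direct summand \eqref{eq:hyperbolic} linearly to zero.  This second
  path has flow $i_-(\fh)=e$ and ends at $(H_0-\lo)\oplus(Q\oplus0)$.
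  Both paths consist of compact perturbations of $\fs$, so
  \[
    e=\SF(S-\lo,H_0-\lo)+\SF(\Omega,Q\oplus0)
    =\sigma-\SF(Q\oplus0,\Omega).
  \]
  This is part \eqref{it:relative}.  If $i_-(\Omega)<\infty$, it is
  also \eqref{eq:index}.  Otherwise $\Omega$ has negative essential
  spectrum, so $Q$ does too, and both sides of \eqref{eq:index} are
  infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
  Use the coordinates $(X,Y,B,Z')$ of $\chi(K-K_0)$.  In them,
  $\Lambda_j<\lo$ means $i_-(\Phi)\geq j$.  Write $B=B_-+B_+$
  according to the spectral subspaces of $Q$ for $(-\infty,0)$ and
  $[0,\infty)$, and regard $B_-$ as a $p\times d$ matrix.  Let $\cO$
  be the set where $X$, $Y$, $B_-$, $B_+$ and $Z'$ all have norm at
  most $\delta$.  For small $\delta$ these sets form a base of
  contractible neighborhoods.

  We deform $\cO$ within itself in three stages, none of which
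  decreases $i_-(\Phi)$.  First move $X$ linearly to $-\delta\cdot1$;
  this decreases $\Phi$.  When $X=-\delta\cdot1$, taking the Schur
  complement gives
  \[
    i_-(\Phi)=e+i_-\big(B_-^*QB_-+B_+^*QB_++\delta^{-1}Y^*Y\big).
  \]
  Next shrink $Y$ and $B_+$ linearly to zero; this decreases the
  operator in parentheses.  Finally shrink $Z'$ to zero.  At the end
  $i_-(\Phi)=e+\rank B_-$.  We have constructed a strong deformation
  retraction of $\cO^-$ onto a copy of
  $\{B_-\in\cR_r\colon\|B_-\|\leq\delta\}$, during which $B_-$ is
  constant.  The latter set is a radial deformation retract of
  $\cR_r$.  Hence the map $K\mapsto B_-$ gives homotopy equivalences
  $\cO\to\F^{p\times d}$ and $\cO^-\to\cR_r$.  This map does not
  depend on $\delta$, so $\cM_*=\rH_*(\F^{p\times d},\cR_r)$.

  If $r\leq0$, then $\cR_r=\F^{p\times d}$, which gives (1).  We
  always have $r\leq d$, so $\cR_r$ is empty exactly when $r>p$.  This
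  gives (3).

  Let $1\leq r\leq p$, and put
  \[
    N=\beta pd,\qquad c=\beta(d-r+1)(p-r+1)=\beta(\nu-j+1)(s-j+1).
  \]
  If $r=1$, then $\cR_r=\R^N\setminus\{0\}$ and the index is $N=c$.
  If $r\geq2$, the matrices of rank less than $r$ in the Euclidean
  unit sphere $\mathbb S^{N-1}$ form a compact real algebraic set
  $\Sigma$ of dimension $N-1-c>0$.  By Alexander duality,
  \[
    \cM_q\cong\widetilde\rH_{q-1}(\mathbb S^{N-1}\setminus\Sigma)
    \cong\widetilde\rH^{N-1-q}(\Sigma).
  \]
  This vanishes for $q<c$.  For $q=c$ it is non-zero over $\Z_2$,
  because a compact real algebraic set has a non-zero fundamental
  class mod $2$ in its top dimension \cite[Section~11.3]{BCR}.  This
  proves (2).
\end{proof}

\subsection{Restricted variation}

The normal form does not involve the component of $B$ in $\Ker Q$.
Let $\ell'Z=(X,Y,B')$, where $B'$ is the component of $B$ in
$\Ko\ominus\Ker Q$.

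\begin{theorem}
  \label{thm:restricted}
  Let $\cN$ be a Banach manifold and $K\colon\cN\to\cB$ a map, both of
  class $C^k$ with $k\geq1$, such that $K(x_0)=K_0$.  Suppose that
  $\ell'\circ dK(x_0)$, as a map into the space of triples $(X,Y,B')$,
  has a bounded right inverse.  Then there are $C^k$ coordinates
  $(X,Y,B',Z')$ on $\cN$, centered at $x_0$, in which the functions
  $\Lambda_j\circ K$ are the eigenvalues of \eqref{eq:intro} with
  $B=B'$.  Theorem~\ref{thm:morse} holds for these functions at $x_0$.
\end{theorem}

\begin{proof}
  The map $x\mapsto\ell'\chi(K(x)-K_0)$ has derivative
  $\ell'\circ dK(x_0)$ at $x_0$.  It is thus a submersion there and
  can be completed to a coordinate system.  The proof of
  Theorem~\ref{thm:morse} uses nothing but such coordinates.
\end{proof}

For $\nu=d=1$ and finite-dimensional $\cN$, the hypothesis says that
the derivative of $x\mapsto K(x)f$ is onto $\cK$ modulo $\Ker Q$.  The
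transversality condition of \cite{BK} asks for it to be onto $\cK$.

\subsection{Perturbation by constraints}

Let $S$ be bounded below.  For a closed subspace $L\subset\cV$, let
$S_L$ be the self-adjoint operator, acting in the $\cH$-closure of
$L$, whose form is the restriction of the form of $S$ to $L$.  The
subspaces near a given $L_0$ are the graphs of small bounded operators
$Z\colon L_0\to\cV\ominus L_0$, and we use $Z$ as the variable.

\begin{theorem}
  \label{thm:constraint}
  Let $\lo$ be an eigenvalue of $S_{L_0}$ of multiplicity $\nu$, lying
  below the essential spectrum of $S_{L_0}$.  Put
  \[
    d=\dim\big(L_0\cap\Ker(S-\lo)\big),\quad e=\nu-d,\quad
    \sigma=i_-(S-\lo)-i_-(S_{L_0}-\lo).
  \]
  Then the eigenvalues of $S_L$ near $\lo$ have the normal form
  \eqref{eq:intro} in analytic coordinates centered at $L_0$, with
  $i_-(Q)=\sigma-e$ and $i_0(Q)=i_0(S-\lo)-d$.  If $\sigma<\infty$,
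  Theorem~\ref{thm:morse} holds for them with $s=\sigma$.
\end{theorem}

\begin{proof}
  Write $\fq=S-\lo$ in the shape \eqref{eq:q} with respect to
  $L_0\oplus(\cV\ominus L_0)$.  Then $\fa=S_{L_0}-\lo$ is Fredholm,
  and $\Eo=L_0\cap\Ker(S-\lo)$.  If $L$ is the graph of $Z$, the
  eigenvalues of $S_L-\lo$ are those of the pair \eqref{eq:pair} with
  $\fg_Z[u]=\|u+Zu\|_\cH^2$.  Steps 1--3 in the proof of
  Theorem~\ref{thm:main} give the normal form, and \eqref{eq:inertia}
  gives the indices.
\end{proof}

\section{Eigenvalues in the essential spectrum}

In this section $\F=\C$, the operator $K_0\colon\cH\to\cK$ is
Hilbert--Schmidt, and $\Omega$ is invertible with
$i_-(\Omega)<\infty$.  Krein's \term{spectral shift function}
$\xi\in L^1(\R)$ is defined by
\[
  \operatorname{Tr}\big(\varphi(H_0)-\varphi(S)\big)
  =\int\varphi'(t)\xi(t)\,dt,\qquad\varphi\in C_0^\infty(\R).
\]
Below the essential spectrum, its left limit $\xi(\lo-0)$ is the
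number $\sigma$.

Now let $\lo$ be any eigenvalue of $H_0$, with eigenspace $E$ of
finite or infinite dimension.  As before, put $G=\Omega K_0|_E$,
$e=\rank G$ and $\Ko=(\Ran G)^\perp$.  Let $f\in E$ be a unit vector
with $K_0f=0$, and put $K_\psi=\langle f,\cdot\rangle\psi$.

\begin{theorem}
  \label{thm:embedded}
  Suppose that $e<\infty$ and that $K_0(H_0-z)^{-1}K_0^*$ continues
  from $\Im z>0$ to a meromorphic function near $\lo$ with values in
  the trace class.
  \begin{enumerate}
  \item For small $\psi\in\Ko$, the function
    $\langle f,(H(K_0+K_\psi)-z)^{-1}f\rangle$ continues
    meromorphically to a fixed disc about $\lo$ and has exactly one
    pole $\Lambda(\psi)$ there.  The \term{resonance} $\Lambda(\psi)$
    is analytic, with $\Lambda(0)=\lo$ and a critical point at
    $\psi=0$.
  \item The Hessian of $\Re\big(\exp(i\theta)\Lambda\big)$ at $0$ is a
    Hermitian form on $\Ko$.  If $\mu(\theta)$ is its Morse index,
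    counted in complex dimensions, then
    \begin{equation}
      \label{eq:average}
      \frac1\pi\int_{-\pi/2}^{\pi/2}\mu(\theta)\,d\theta
      =\xi(\lo-0)+i_-(\Omega)-e.
    \end{equation}
    In particular, the essential limit $\xi(\lo-0)$ exists.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The continuation exists whenever $\lo$ is isolated in the spectrum
  of $H_0$, even with infinite multiplicity.  In that case $\Lambda$
  is real and $\mu$ is constant.  Part (1) is the usual perturbation
  theory of an embedded eigenvalue; compare \cite{How}.  Part (2)
  rests on formula \eqref{eq:GM} below.  That formula holds at almost
  every energy, and our task is to pass to the particular energy
  $\lo$, where the operator function involved may have both a pole and
  a kernel.
\end{remark}

For a bounded operator $T$ on a Hilbert space, define its
\term{averaged index}
\[
  \iota(T)=\frac1\pi\int_\R i_-(\Re T+\tau\Im T)\,
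  \frac{d\tau}{1+\tau^2}.
\]
It adds under direct sums, and $\iota(A^*TA)=\iota(T)=\iota(T^*)$ for
invertible $A$.  Since $T^*=T^*T^{-1}T$, we have
$\iota(T^{-1})=\iota(T)$ for invertible $T$.  The formula of
Pushnitski and Gesztesy--Makarov, in the form given in
\cite[Theorem~5.4]{GM} and \cite[Section~1]{Pus01}, states in our
setting that for almost every $t$
\begin{equation}
  \label{eq:GM}
  \xi(t)+i_-(\Omega)
  =\iota\big(\Omega^{-1}+K_0(S-t-i0)^{-1}K_0^*\big),
\end{equation}
where the boundary value exists in the operator norm.

\begin{lemma}
  \label{lem:continuity}
  Let $T$ be an invertible trace class perturbation of $\Omega$.  If
  $T_n-T\to0$ in the trace norm, then $\iota(T_n)\to\iota(T)<\infty$.
\end{lemma}

\begin{proof}
  The operator $\Re T+\tau\Im T$ is invertible at $\tau=i$.  By the
  analytic Fredholm theorem it is invertible for all real $\tau$
  outside a discrete set, and for those $\tau$ the integrands
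  converge.  There are $c>0$ and a subspace of finite codimension
  $n_0$ on which $\Re T_n\geq c$ for all large $n$.  If $s_{n,k}$ are
  the singular values of $\Im T_n$, it follows that
  \[
    i_-(\Re T_n+\tau\Im T_n)\leq n_0+\#\{k\colon|\tau|s_{n,k}>c\}.
  \]
  The right side is uniformly bounded on bounded intervals.  The
  integral of its second term against $\tau^{-2}d\tau$ over $|\tau|>R$
  is $2\sum_k\min(1/R,s_{n,k}/c)$.  This tends to $0$ as $R\to\infty$,
  uniformly in $n$, because the sequences $(s_{n,k})_k$ converge in
  $\ell^1$.  The same bounds hold for $T$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
  For $\Im z>0$ put
  $T(z)=\Omega-\Omega K_0(H_0-z)^{-1}K_0^*\Omega$.  The resolvent
  identities give
  \begin{align}
    \label{eq:Tinv}
    T(z)^{-1}&=\Omega^{-1}+K_0(S-z)^{-1}K_0^*,\\
    \label{eq:ImT}
    \Im\langle\psi,T(z)\psi\rangle
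    &=-\Im z\,\big\|(H_0-z)^{-1}K_0^*\Omega\psi\big\|^2\leq0.
  \end{align}
  As $z\to\lo$ vertically, $(\lo-z)(H_0-z)^{-1}$ tends strongly to the
  projector onto $E$.  Hence the continuation of $T$ has the form
  \[
    T(z)=\frac{GG^*}{z-\lo}+T_1(z),
  \]
  with $T_1$ holomorphic near $\lo$.  Let $Q$ be the compression of
  $T_1(\lo)$ to $\Ko=\Ker G^*$.  By \eqref{eq:ImT}, $\Im Q\leq0$.

  With respect to $\C f\oplus f^\perp$, the operator $H(K_0+K_\psi)$
  has diagonal blocks $\lo+\langle\psi,\Omega\psi\rangle$ and
  $H_0|_{f^\perp}$, and its off-diagonal column is $K_0^*\Omega\psi$.
  Taking the Schur complement, we get
  \[
    \langle f,(H(K_0+K_\psi)-z)^{-1}f\rangle
    =\big(\lo-z+\langle\psi,T(z)\psi\rangle\big)^{-1}.
  \]
  For $\psi\in\Ko$ we may replace $T$ by $T_1$.  Rouch\'e's theorem
  and the implicit function theorem then give part (1), with
  $\Lambda(\psi)=\lo+\langle\psi,Q\psi\rangle+O(\|\psi\|^4)$.  Thus
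  $\mu(\theta)=i_-(\Re Q-\tan\theta\,\Im Q)$, and the left side of
  \eqref{eq:average} is $\iota(Q)$.  By \eqref{eq:GM} and
  \eqref{eq:Tinv}, $\xi(t)+i_-(\Omega)=\iota(T(t))$ for almost every
  $t$ near $\lo$.  It remains to prove that
  \begin{equation}
    \label{eq:limit}
    \lim_{\varepsilon\downarrow0}\iota\big(T(\lo-\varepsilon)\big)
    =e+\iota(Q).
  \end{equation}

  The operator $Q$ is Fredholm, and $\Im Q\leq0$ implies
  $\Ker Q=\Ker Q^*$.  Decompose $\cK$ into $\cK_1=\Ran G$,
  $\cK_2=\Ko\ominus\Ker Q$ and $\cK_3=\Ker Q$.  Then $\cK_1$ and
  $\cK_3$ have finite dimension, and $Q=Q_2\oplus0$ with $Q_2$
  invertible.  Put
  $A_\varepsilon=\varepsilon^{1/2}\oplus1\oplus\varepsilon^{-1/2}$.
  As $\varepsilon\downarrow0$,
  \[
    A_\varepsilon T(\lo-\varepsilon)A_\varepsilon\longrightarrow
    T_*=\begin{pmatrix}
      -GG^* & 0 & W\\ 0 & Q_2 & 0\\ W' & 0 & M
    \end{pmatrix},
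  \]
  the difference tending to zero in the trace norm.  Here $W$ and $W'$
  are the $(1,3)$ and $(3,1)$ blocks of $T_1(\lo)$, and $M$ is the
  $(3,3)$ block of $-T_1'(\lo)$.

  Let $0\neq\psi\in\cK_3$.  The function
  $-\langle\psi,T(z)\psi\rangle$ is holomorphic near $\lo$, vanishes
  at $\lo$, and has non-negative imaginary part for $\Im z>0$.  So
  either its derivative $\langle\psi,M\psi\rangle$ at $\lo$ is
  positive, or it vanishes identically.  In particular $M=M^*\geq0$.
  In the second case \eqref{eq:ImT} gives $K_0^*\Omega\psi=0$, so
  $T_1(\lo)\psi=\Omega\psi$.  Since $Q\psi=0$, we then have
  $W\psi=\Omega\psi\neq0$.  Taking the two cases together,
  \begin{equation}
    \label{eq:positive}
    M+W^*\big(GG^*|_{\cK_1}\big)^{-1}W>0.
  \end{equation}
  Moreover $\Im T_*\leq0$, and the $(1,1)$ block of $\Im T_*$ is zero.
  This forces $W'=W^*$.  By \eqref{eq:positive}, the part of $T_*$ in
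  $\cK_1\oplus\cK_3$ is self-adjoint and invertible, with Morse index
  $e$.  Thus $T_*$ is invertible, and
  $\iota(T_*)=e+\iota(Q_2)=e+\iota(Q)$.  Now \eqref{eq:limit} follows
  from Lemma~\ref{lem:continuity} and the invariance of $\iota$ under
  congruence.
\end{proof}

\section{Examples and an application}

\subsection{Multiple eigenvalues}

\begin{example}
  The numerical example of \cite{BK} has $\Omega=t\cdot1$ and
  \[
    S=\operatorname{diag}(0,1,-1,-2),\qquad
    K_0=\begin{pmatrix}0&1/2&1/2&3/2\\0&1&2&1\end{pmatrix}.
  \]
  As $t>0$ grows, the eigenvalue $\lo=0$ is first a minimum, then a
  saddle, and then a maximum.  We can now describe the two
  transitions.  They occur at the roots $t_1\approx0.248$ and
  $t_2\approx1.700$ of $19t^2-37t+8$, where $\nu=2$ and $d=e=1$.  The
  shift is $\sigma=1$ at $t_1$ and $\sigma=2$ at $t_2$.  The space
  $\Ko$ is a line and $i_0(Q)=0$.  By \eqref{eq:index}, after
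  rescaling $B$ we may replace $Q$ by $\eta=1$ at $t_1$ and by
  $\eta=-1$ at $t_2$.  In the coordinates $x\in\R$ and $y,b\in\F$,
  \[
    \Lambda_{1,2}=\tfrac12\Big(x+\eta|b|^2
    \mp\sqrt{(x-\eta|b|^2)^2+4|y|^2}\,\Big).
  \]
  For fixed $x\neq0$, the branch that vanishes at $y=b=0$ has
  quadratic part $\eta|b|^2-|y|^2/x$.  So the index jumps because one
  eigenvalue of the Hessian passes through infinity.  At the
  transition itself, $\Lambda_2$ has a minimum for $t=t_1$ and
  topological index $\beta$ for $t=t_2$.
\end{example}

\begin{example}
  Let $\F=\C$, $S=\operatorname{diag}(0,0,-1,-1)$, $\Omega=1$ and
  $K_0u=\sqrt2\,(u_3,u_4)$.  At $\lo=0$ we have $\nu=d=\sigma=2$ and
  $Q=-1$, so the normal form is $-B^*B$ with $B\in\C^{2\times2}$.  The
  lower eigenvalue has index $8$.  The set $\{\Lambda_2<0\}$ has the
  local homotopy type of the unitary group $\mathrm U(2)$.  The Morse
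  groups of $\Lambda_2$ are therefore non-zero in degrees $2$, $4$ and
  $5$, in agreement with \eqref{eq:LR}.  No Morse--Bott function has
  such groups.
\end{example}

\subsection{Embedded eigenvalues}

In the next two examples $\cK=\C$, $\Omega=1$ and $\lo=0$.  We take a
finite measure $\omega$ on $[-1,1]$ and put
$\cH=\C f\oplus L^2(\omega)$.  The operator $S$ is $0$ on $f$ and
multiplication by $x$ on $L^2(\omega)$, and
$K_0(cf+u)=\int u\,d\omega$.

\begin{example}
  \label{ex:friedrichs}
  The normal form does not extend to resonances.  Let $\omega$ be
  Lebesgue measure.  Theorem~\ref{thm:embedded} applies to $tK_0$, and
  for $K=tK_0+K_\psi$ we get
  \[
    \Lambda=\frac{|\psi|^2}{1+i\pi t^2}+O(|\psi|^4),\qquad
    \xi(0)=\frac1\pi\arctan(\pi t^2).
  \]
  At $(t,\psi)=(1,0)$, the quadratic part of $\Lambda$ takes its
  values on one ray.  The values of $\Lambda$ in a neighborhood of
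  this point do not lie on any line.  So no change of variables turns
  $\Lambda$ into its quadratic part.
\end{example}

\begin{example}
  The continuation hypothesis cannot be weakened to the existence of
  the boundary value $Q=T(i0)$.  Let $\xi$ equal $1/3$ on $(-1,0)$,
  $2/3$ on $(0,1)$, and $0$ elsewhere.  Define $\omega$ by the
  Herglotz representation
  \[
    1+\int\frac{d\omega(x)}{x-z}=\exp\int\frac{\xi(x)\,dx}{x-z}.
  \]
  The left side is the perturbation determinant $1/T(z)$, so $\xi$ is
  the spectral shift function.  Near $0$, $|T(z)|$ is comparable to
  $|z|^{1/3}$.  Hence $e=0$ and $\iota(Q)=\iota(0)=0$, whereas the
  left limit of $\xi$ at $0$ is $1/3$.
\end{example}

\subsection{An application: local extrema are global}

The optimum of an eigenvalue is often attained at a point of
multiplicity, where a Hessian test is not available.  The normal form
covers these points as well.  A local test for global extrema of
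dispersion relations, in a similar spirit, is given in \cite{BCCM}.

\begin{theorem}
  Let $S$ be bounded below and $\dim\cK<\infty$.  Let $\lambda_k(K)$
  be the $k$-th min-max value of $H(K)$, and suppose that
  $\lo=\lambda_k(K_0)$ lies below the essential spectrum of $S$.  If
  $K_0$ is a local minimum (maximum) of $\lambda_k$ on $\cB$, then it
  is a global minimum (maximum).
\end{theorem}

\begin{proof}
  Near $K_0$ we have $\lambda_k=\Lambda_j$, where $k=i_-(H_0-\lo)+j$.
  At a local minimum, Theorem~\ref{thm:morse} gives
  $j>\sigma+i_-(\Omega)$.  Hence for every $K$
  \[
    k>i_-(S-\lo)+i_-(\Omega)\geq i_-(H(K)-\lo),
  \]
  which means that $\lambda_k(K)\geq\lo$.

  There are arbitrarily small $Z$ for which $\Phi(Z)$ has
  $e+\min(d,i_+(Q))$ positive eigenvalues.  At a local maximum this
  number is at most $\nu-j<e+d$, so $e+i_+(Q)\leq\nu-j$.  By parts
  \eqref{it:nullity} and \eqref{it:index} of Theorem~\ref{thm:main},
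  \[
    e+i_+(Q)=\dim\cK-i_-(Q)-i_0(Q)=i_+(\Omega)+\nu-\sigma-m.
  \]
  Therefore $k+i_+(\Omega)\leq i_-(S-\lo)+m$, and $S-\lo$ is
  non-positive on a subspace of dimension $k+i_+(\Omega)$.  For every
  $K$, this subspace contains a $k$-dimensional one on which
  $K^*\Omega K\leq0$.  Thus $\lambda_k(K)\leq\lo$.
\end{proof}

\end{document}
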